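\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{\large The Turning Point of the Cosmic Gradient Pattern:
Norm and Phase Statistics in the Adhesion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an analytical theory of the turning point found by Andrade,
Ribeiro \& Rosa (2006), who saw the number of gradient vectors of a simulated
density field, and the share of asymmetrical vectors, peak near redshift 3. We
work in the three-dimensional adhesion model, with any smooth isotropic Gaussian
initial condition. We prove that, at all times, the cumulative distribution of
the gradient norm lies within a factor $1+\eta$ of an explicit function. The
power spectrum enters this function only through the linear amplitude $\sigma$
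and one unit of length, and $\eta\le(\sigma/4)\exp(-5/2\sigma^2)$ for
$\sigma\le1.2$. We then prove that both vector counts have a turning point when
the tolerance is small, and we confine it to a range of $\sigma$ that is the same
for every spectrum. The number of vectors peaks at $0.38<\sigma<0.73$ on a plane
slice and at $0.34<\sigma<0.56$ in three dimensions. In this model the turning
point is produced by the expansion of underdense regions, and its redshift is set
by the smoothing scale.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Gravity turns a nearly uniform distribution of matter into a network of walls,
filaments and clusters surrounding large voids. The density gradient is a natural
probe of this process, since it measures how sharply neighboring regions differ
and in which direction. The {\it gradient pattern analysis} (GPA) of Rosa, Sharma
\& Valdivia (1999) describes a field through the norms, phases and symmetries of
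its gradient vectors. It has since been developed as a tool for galaxy morphology
(Rosa et al., 2018).

Andrade, Ribeiro \& Rosa (2006, hereafter ARR) applied GPA to slices of a
$\Lambda$-CDM simulation. Their main finding was a turning point. The number of
gradient vectors grows until $z\sim3$ and then falls. The share of asymmetrical
vectors rises from about 70\% to more than 80\%, and then drops to about 60\%.
The evidence came from one cosmology and one mesh scale. ARR suggested cluster
substructure and the growth of voids as possible causes, and left the question to
studies at other resolutions and in three dimensions.

Several analytical tools describe the nonlinear density and its derivatives. The
Gram--Charlier expansion gives their joint distribution as a series about the
Gaussian (Gay, Pichon \& Pogosyan, 2012). Large deviation theory gives the
distribution of the radial slope between concentric spheres (Bernardeau, Codis \&
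Pichon, 2015). In the approximation of Zel'dovich (1970), Kofman et al. (1994)
found the density distribution of a single stream, and Seto et al. (1997) used
derivatives of the density to follow the genus. These single-stream calculations
are the closest to ours. They do not control the effect of the matter that has
already collapsed. The adhesion model (Gurbatov, Saichev \& Shandarin, 1989)
includes that matter, at the price of a nonlocal condition that decides whether a
particle has been captured. Frisch, Bec \& Villone (2001) obtained the high
density tail in this model, where the condition affects only a constant. To our
knowledge, the turning point has not been derived in any model.

The purpose of this paper is to derive it. We first show that two correlation
inequalities control the capture condition, for every spectrum and at every time.
This gives the gradient distribution with an explicit error (Theorem 1). We then
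prove that the turning point exists and bound its position, both on slices and in
three dimensions (Theorem 2). All results are analytical.

\section{The Gradient Pattern Analysis}

Let $\rho(x)$ be a statistically homogeneous and isotropic density field in three
dimensions, in units of the mean density, and let $g=\nabla\rho$. We observe the
vectors $\Pi g$ at $n$ mesh points. Here $\Pi$ is the orthogonal projection onto
$m$ dimensions, with $m=2$ for a plane slice and $m=3$ for the whole field.

\subsection{The First Gradient Moment}

Fix a tolerance $\epsilon>0$, the same at all times. A vector is {\it null} if
$|\Pi g_i|\le\epsilon$. Two vectors are a {\it symmetric pair} if
$|\Pi(g_i+g_j)|\le\epsilon$. Let $V$ be the number of non-null vectors, and let
$L$ be the number of these that belong to no symmetric pair. For independent
copies $g_1,g_2$ of the gradient, define
\begin{equation}
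p_s=\Prob\big(|\Pi(g_1+\dots+g_s)|\le\epsilon\big),\qquad s=1,2 .
\end{equation}
On any mesh, homogeneity gives
\begin{equation}\label{V}
\E V=n(1-p_1).
\end{equation}
For $L$ we take the $n$ vectors to be independent, which is the idealization of
widely separated mesh points. Suppose that $\Pi g$ has a bounded probability
density, as it does below. Then any two of the above conditions on a given vector
hold together with probability $O(\epsilon^{2m})$. At fixed $n$,
inclusion--exclusion gives
\begin{equation}\label{L}
\E L/\E V=1-(n-1)\,p_2+O(\epsilon^{2m}).
\end{equation}
The two peaks seen by ARR therefore correspond to minima of $p_1$ and $p_2$.

\subsection{The Second and Third Gradient Moments}

The second gradient moment describes the norms, and their cumulative distribution
is $p_1$ regarded as a function of $\epsilon$. The third describes the phases,
and it is fixed by symmetry. The law of $\Pi g$ is invariant under rotations, so
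the phase of a nonzero vector on a slice is uniform and independent of the norm.
Its variance is $\pi^2/3$, its skewness is $0$ and its kurtosis is $9/5$, at all
times and for any isotropic dynamics. A drift in these numbers must come from the
mesh, the box or the sampling. We can therefore concentrate on $p_1$ and $p_2$.

\section{Model and Analysis}

\subsection{The Adhesion Model}

Let $\Phi(q)$ be the linear displacement potential. It is a centered,
homogeneous, isotropic Gaussian field, proportional to the growth factor $D(z)$.
Its power spectrum is arbitrary, provided that $\Phi$ has finite variance and
smooth realizations. The linear density contrast is $\delta=-\nabla^2\Phi$, and
we put
\[
\sigma^2=\E\,\delta^2,\qquad k_0^2=\E|\nabla\delta|^2/\sigma^2 .
\]
The amplitude $\sigma\propto D(z)$ is our time variable, and $k_0$ is constant.
Write $H=\nabla\nabla\Phi$, $M=I+H$ and $J=\det M$.

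In the adhesion model with vanishing viscosity, the particle found at $x$ is the
point $q(x)$ that minimizes $|x-q|^2/2+\Phi(q)$. Thus $x=q+\nabla\Phi(q)$, and
the density outside the shocks is $\rho=1/J(q)$. A particle $q$ is {\it regular}
if it is such a minimizer, that is, if
\begin{equation}\label{reg}
\tfrac12|r|^2+\xi(r)\ge0\quad\hbox{for all }r,\qquad
\xi(r)=\Phi(q+r)-\Phi(q)-r\cdot\nabla\Phi(q).
\end{equation}
This forces $M\succeq0$. The other particles have been captured by shocks.

A minimizer exists because $\Phi(q)=o(|q|^2)$ almost surely. It is unique for
almost every $x$, because minimizers are subgradients of the convex function
$\max_q(x\cdot q-|q|^2/2-\Phi(q))$. By Sard's theorem it also has $J>0$ for
almost every $x$. Near such a point $\rho$ is smooth, and the chain rule gives
\begin{equation}\label{g}
g=-J^{-1}M^{-1}v,\qquad
v_l=\sum_{i,j}(M^{-1})_{ij}\,\partial_i\partial_j\partial_l\Phi .
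\end{equation}
Now change variables from $x$ to $q$ in a volume average, and use homogeneity
(cf. Kofman et al., 1994; Frisch et al., 2001). For any Borel set $K$,
\begin{equation}\label{area}
\Prob(g\in K)=\E\big[J\,\ind_{\rm reg}\,\ind_{\{g\in K\}}\big].
\end{equation}
The left side refers to a fixed position $x$, and the right side to the particle
$q=0$. In particular $\E[J\ind_{\rm reg}]=1$. We define $\eta(\sigma)\ge0$ by
\begin{equation}
1+\eta=\E\big[J\,\ind_{\{M\succ0\}}\big].
\end{equation}

Isotropy gives
$\E H_{ij}H_{kl}=\sigma^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk})/15$. Hence the eigenvalues
$\lambda_1<\lambda_2<\lambda_3$ of $M$ have the density of Doroshkevich (1970),
\begin{equation}\label{dor}
\mathcal D(\lambda)\propto\prod_{i<j}(\lambda_j-\lambda_i)\,
\exp\Big\{-\frac{15}{4\sigma^2}\sum_i(\lambda_i-1)^2
+\frac{3}{4\sigma^2}\Big(\sum_i(\lambda_i-1)\Big)^2\Big\},
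\end{equation}
and the orientation of $M$ is uniform and independent of them.

The even and odd parts of $\Phi$ about $q=0$ are uncorrelated, and therefore
independent. The matrix $M$ depends only on the even part, and the third
derivatives only on the odd part. The covariances of the third derivatives are
$\sigma^2k_0^2$ times the sixth moments of a random unit vector, whose nonzero
values are $15/105$, $3/105$ and $1/105$. Given $M$, the vector (\ref{g}) is thus
a centered Gaussian. In the eigenframe of $M$ its components are independent,
with variances $\sigma^2k_0^2C_i(\lambda)$. Writing $u_i=1/\lambda_i$,
\begin{equation}\label{C}
C_1=\frac{(u_1u_2u_3)^2u_1^2}{105}
\big[15u_1^2+3u_2^2+3u_3^2+6u_1(u_2+u_3)+2u_2u_3\big],
\end{equation}
and $C_2,C_3$ follow by permutation. Each $C_i$ is a homogeneous polynomial of
degree 10 in the $u_j$, with positive coefficients.

We shall use four published inequalities. In the first two, $X$ is a centered
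Gaussian vector and $K,K'$ are closed convex sets, symmetric about the origin.
\begin{itemize}
\item Anderson (1955): $\Prob(X+\theta v\in K)$ is non-increasing in
$\theta\ge0$ for every $v$. Also, $\Prob(X\in K)$ does not increase when the
covariance matrix of $X$ increases.
\item Royen (2014): $\Prob(X\in K\cap K')\ge\Prob(X\in K)\,\Prob(X\in K')$.
\item FKG (Fortuin, Kasteleyn \& Ginibre, 1971; for densities, Karlin \& Rinott,
1980): if a density satisfies $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$, then any two
coordinatewise non-decreasing functions have nonnegative covariance.
\item Pr\'ekopa (1973): integrating a log-concave function over some of its
variables leaves a log-concave function of the others.
\end{itemize}

\subsection{The Distribution of the Gradient Vectors}

Define a random vector $G$ in three steps. Draw $\lambda$ from the density
$\lambda_1\lambda_2\lambda_3\,\mathcal D(\lambda)/(1+\eta)$ on
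$0<\lambda_1<\lambda_2<\lambda_3$. Draw independent centered Gaussian components
with variances $\sigma^2k_0^2C_i(\lambda)$. Apply a uniform random rotation. The
law of $G/k_0$ is explicit and depends only on $\sigma$.

\medskip\noindent{\bf Theorem 1.} {\it Let $g_1,\dots,g_s$ be independent copies
of the density gradient, and let $G_1,\dots,G_s$ be independent copies of $G$.
For every spectrum, every $\sigma>0$ and every closed symmetric convex set
$K\subset\mathbb R^{3s}$,
\begin{equation}\label{T1}
\Prob\big((G_j)\in K\big)\le\Prob\big((g_j)\in K\big)
\le(1+\eta)^s\,\Prob\big((G_j)\in K\big).
\end{equation}
The upper bound holds for every Borel set. Moreover,}
\begin{equation}\label{eta}
\eta(\sigma)\le\frac{\sigma}{4}\exp\Big(-\frac{5}{2\sigma^2}\Big)
\qquad\hbox{\it for }\sigma\le1.2 .
\end{equation}

The error in (\ref{T1}) is relative, so the bound remains useful for the rare
events counted by GPA. The upper bound follows at once from (\ref{area}), since a
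regular particle with $J\ne0$ has $M\succ0$. The lower bound takes three steps,
and a fourth proves (\ref{eta}).

\medskip\noindent{\it Step 1: survival is monotone in the eigenvalues.}
By isotropy, $\Prob({\rm reg}\,|\,M)$ is a function $S(\lambda)$ of the
eigenvalues. We show that it is non-decreasing in each of them.

Gaussian regression gives $\xi(r)=\tr(\Xi(r)H)+\xi'(r)$, where the process $\xi'$
is independent of $H$. Let $\Gamma(r)=\E[\xi(r)H]/\sigma^2$. Inverting the
covariance of $H$ gives $\Xi=\frac{15}{2}\Gamma-\frac32(\tr\Gamma)I$. Let
$[\,\cdot\,]_k$ denote the average over wave vectors, weighted by the normalized
spectrum of $\delta$. Then
\[
\Gamma=\Big[\frac{\hat k\hat k^T(1-\cos k\cdot r)}{k^2}\Big]_k
=\Big[\frac{(1-j_0-j_2)\,I/3+j_2\,\hat r\hat r^T}{k^2}\Big]_k ,
\]
where $j_0,j_2$ are spherical Bessel functions of $x=|k||r|$. Therefore
\[
\Xi(r)=\Big[\frac{\alpha\,\hat r\hat r^T+\beta\,(I-\hat r\hat r^T)}{k^2}\Big]_k,
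\qquad \alpha=1-j_0+5j_2,\qquad \beta=1-j_0-\tfrac52j_2 .
\]
Both $\alpha$ and $\beta$ are nonnegative for all $x\ge0$. For $\beta$ we have
\begin{align*}
\beta&=\sum_{l\ge2}\frac{(-1)^l\,3(l-1)\,x^{2l}}{(2l+3)\,(2l+1)!}
=1+\Big(\frac{3}{2x}-\frac{15}{2x^3}\Big)\sin x+\frac{15\cos x}{2x^2}.
\end{align*}
When $x\le5$, successive terms of the series have ratio at most $x^2/27<1$ in
absolute value, so $\beta\ge0$. When $x\ge5$, the closed form gives
$\beta\ge1-0.3-0.3$. For $\alpha$ we have
\[
\alpha=1-\Big(\frac6x-\frac{15}{x^3}\Big)\sin x-\frac{15\cos x}{x^2}.
\]
When $x\le\pi$, the alternating series of $j_2$ has ratios at most $x^2/14<1$, so
$j_2\ge0$ and $\alpha\ge0$. When $\pi\le x\le2\pi$, the sine term contributes
with a nonnegative sign, and $\cos x>0$ only where $x>3\pi/2$, so that
$15/x^2<1$. When $x\ge2\pi$, the oscillating part has amplitude
$x^{-1}(36+45x^{-2}+225x^{-4})^{1/2}<1$.

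Thus $\Xi(r)\succeq0$ for every $r$. Adding a positive semidefinite matrix to
$H$, with $\xi'$ fixed, can only raise $\xi(r)$, and so it preserves (\ref{reg}).
This proves that $S$ is non-decreasing.

\medskip\noindent{\it Step 2: survival favors small gradients.}
Split $\xi=\xi_e+\xi_o$ into its even and odd parts. Applying (\ref{reg}) at $r$
and at $-r$ shows that it is equivalent to
\[
|\xi_o(r)|\le\tfrac12|r|^2+\xi_e(r)\quad\hbox{for all }r .
\]
Take $s$ independent copies of $\Phi$ and condition on their even parts. The
event that all $s$ particles are regular is then a symmetric convex condition on
the odd parts. So is the event $(g_j)\in K$, because (\ref{g}) is linear in the
odd part. By Royen's inequality these two events are nonnegatively correlated. To
see this, apply the inequality with finitely many values of $r$, and increase
them to a countable dense set.

The conditional probability of $(g_j)\in K$ depends on the even parts only
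through the matrices $M_j$. Let $h_K$ be its average over their orientations,
which is a function of the $3s$ eigenvalues. From (\ref{area}) we obtain
\begin{equation}\label{step2}
\Prob\big((g_j)\in K\big)\ge
\E\Big[h_K\prod_{j=1}^sJ_j\,\ind_{\{M_j\succ0\}}\,S(\lambda^{(j)})\Big].
\end{equation}
By (\ref{C}), raising an eigenvalue lowers every $C_i$. Anderson's inequality
then shows that $h_K$ is non-decreasing in each eigenvalue.

\medskip\noindent{\it Step 3: the eigenvalues are positively associated.}
The set $0<\lambda_1<\lambda_2<\lambda_3$ is closed under $\vee$ and $\wedge$. On
this set, for $i\ne j$,
\[
\partial_i\partial_j\ln\big(\lambda_1\lambda_2\lambda_3\mathcal D\big)
=\frac{3}{2\sigma^2}+\frac1{(\lambda_i-\lambda_j)^2}>0 .
\]
The eigenvalue density in the definition of $G$ therefore satisfies the FKG
condition, and so does the product of $s$ copies. Under this product law,
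$\prod_jS(\lambda^{(j)})$ has mean $(1+\eta)^{-s}$, because
$\E[J\ind_{\rm reg}]=1$, and $h_K$ has mean $\Prob((G_j)\in K)$. Both functions
are non-decreasing. The right side of (\ref{step2}) is $(1+\eta)^s$ times the
mean of their product, and so it is at least $\Prob((G_j)\in K)$. This proves
(\ref{T1}).

\medskip\noindent{\it Step 4: the size of $\eta$.}
Put $\tau=3/\sigma$ and write
\begin{equation}\label{W}
W=\tau M=wI+B,\qquad \tr B=0 .
\end{equation}
Then $w$ is Gaussian with mean $\tau$ and variance 1. The matrix $B$ is
independent of $w$, and its law does not depend on $\sigma$. It has five
independent standard Gaussian coordinates, and $\tr B^2=\frac65\chi^2$, where
$\chi^2$ is the sum of their squares. For $w>0$, the mean of
$\det W\,\ind_{\{W\succ0\}}$ at fixed $w$ is the peak function of Bardeen et al.
(1986, Appendix A):
\begin{align*}
f(w)={}&\frac{w^3-3w}{2}\Big[{\rm erf}\big(\sqrt{5/2}\,w\big)
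+{\rm erf}\big(\sqrt{5/8}\,w\big)\Big]\\
&+\sqrt{\frac{2}{5\pi}}\Big[\Big(\frac{31w^2}{4}+\frac85\Big)e^{-5w^2/8}
+\Big(\frac{w^2}{2}-\frac85\Big)e^{-5w^2/2}\Big].
\end{align*}
Since $\E(w^3-3w)=\tau^3$, we have
$\tau^3\eta=\E[f(w)\ind_{\{w>0\}}-(w^3-3w)]$. For $w>0$, the inequality
${\rm erfc}(x)\le e^{-x^2}/(x\sqrt\pi)$ gives
\[
f(w)-(w^3-3w)\le\sqrt{2/5\pi}\,(8.25w^2+4.6)\,e^{-5w^2/8}
\le(3w^2+1.7)\,e^{-5w^2/8}.
\]
The mean of the last expression is at most
$(32\tau^2/81+2.03)e^{-5\tau^2/18}$. The region $w<0$ contributes at most
$\E[|w|^3\ind_{\{w<0\}}]\le6\tau^{-4}e^{-\tau^2/2}/\sqrt{2\pi}$. For
$\tau\ge2.5$ the sum is at most $(0.4\tau^2+2.1)e^{-5\tau^2/18}$. Hence
$\eta\le(0.134\,\sigma+0.078\,\sigma^3)e^{-5/2\sigma^2}$, which implies
(\ref{eta}). $\Box$

\subsection{The Turning Point}

We now write $p_s=p_s(\sigma,\epsilon)$. Table 1 lists the four cases.

\medskip\noindent{\bf Theorem 2.} {\it For every $\epsilon>0$,
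$p_s(\sigma,\epsilon)\to1$ both as $\sigma\to0$ and as $\sigma\to\infty$. For
each row of Table 1 there are constants $\sigma_*\in(\sigma_1,\sigma_2)$ and
$\epsilon_0>0$, independent of the spectrum, such that}
\begin{equation}\label{T2}
p_s(\sigma,\epsilon)>p_s(\sigma_*,\epsilon)\qquad
\hbox{\it for all }\sigma\notin(\sigma_1,\sigma_2)
\hbox{\it\ and all }0<\epsilon\le\epsilon_0k_0 .
\end{equation}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Statistic & $s$ & $m$ & $\sigma_1$ & $\sigma_2$\\\hline\hline
Null vectors, slice & 1 & 2 & 0.38 & 0.73\\\hline
Null vectors, three dimensions & 1 & 3 & 0.34 & 0.56\\\hline
Symmetric pairs, slice & 2 & 2 & 0.24 & 1.20\\\hline
Symmetric pairs, three dimensions & 2 & 3 & 0.24 & 0.90\\\hline
\end{tabular}
\caption{\small Ranges of the linear amplitude that contain the turning point.}
\end{center}
\end{table}

By (\ref{V}), the mean number of vectors is larger at $\sigma_*$ than at any
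amplitude outside the range. The proof also shows that, for each such amplitude,
the gap in (\ref{T2}) is at least of order $\epsilon^m$. By (\ref{L}), the share
$\E L/\E V$ is therefore larger at the $\sigma_*$ of $s=2$ than at any given
amplitude outside its range, once $\epsilon$ is small.

The proof uses homogeneity to bound the logarithmic slope of a limiting curve. We
choose units with $k_0=1$.

\medskip\noindent{\it Step 1: the limiting curve.}
Let $\hat p_s$ be defined like $p_s$, with $G$ in place of $g$, and let
$v_\epsilon$ be the volume of the $m$-dimensional ball of radius $\epsilon$. A
centered Gaussian density decreases along rays. So, as $\epsilon\downarrow0$, the
ratio $\hat p_s/v_\epsilon$ increases to a limit, which we write as
$\nu(\sigma)/(1+\eta)^s$. In the variables (\ref{W}),
\begin{equation}\label{nu}
\nu(\sigma)=(2\pi)^{-m/2}\,3^{-m}\,\tau^{-(N-m)}\;\E F(W_1,\dots,W_s),
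\qquad N=3s+5m .
\end{equation}
Here $F=0$ unless all $W_j\succ0$, and in that case
\[
F=\prod_j\det W_j\;\times\;\E_O\Big[\det\Big(\Pi\sum_jO_j\,C(W_j)\,O_j^T\,\Pi^T
\Big)^{-1/2}\Big].
\]
The $O_j$ are independent uniform rotations, and $C(W)$ is the diagonal matrix
(\ref{C}) evaluated at the eigenvalues of $W$. We take $\sigma_*$ to be a global
minimizer of $\nu$. One exists because $\nu$ is continuous and diverges like
$\sigma^{-m}$ at zero and like $\sigma^{N-m}$ at infinity.

From now on $\lambda_i$ denotes an eigenvalue of one of the $W_j$. The function
$F$ is homogeneous of degree $N$ and non-decreasing in each eigenvalue, so
$0\le\lambda_i\partial_iF\le NF$. Also, $F/\prod_j\det W_j$ is at most a constant
times the largest eigenvalue to the power $5m$. Hence $F$ is locally Lipschitz
with a polynomially bounded gradient, and Gaussian integration by parts is valid.

Let $\langle\cdot\rangle$ denote the average with weight $F$. The number
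$\psi=\langle w_j-\tau\rangle=\langle\partial_{w_j}\ln F\rangle\ge0$ is the same
for each copy. Differentiating (\ref{nu}) gives
\begin{equation}\label{slope}
\zeta\equiv\frac1s\frac{d\ln\nu}{d\ln\sigma}=a-\tau\psi,\qquad
a=3+\frac{4m}{s}.
\end{equation}

\medskip\noindent{\it Step 2: the curve falls at early times.}
We first claim that, within one copy, the numbers $e_i=\lambda_i\partial_i\ln F$
are ordered oppositely to the $\lambda_i$. It suffices to show that $F$ is
Schur-concave in the variables $\ln\lambda_i$.

Let $Z_i$ be independent standard Gaussians. By (\ref{C}), the set
$\{\sum_iC_iZ_i^2\le r^2\}$ is convex in the variables
$(\ln\lambda_i,\ln Z_i^2)$, and $\ln Z_i^2$ has a log-concave density. By
Pr\'ekopa's theorem, $\Prob(|G_1|\le r\,|\,\lambda)$ is log-concave in
$\ln\lambda$. It is also symmetric, and hence Schur-concave (Marshall \& Olkin,
1979). Now fix the eigenvalues of all copies. By Anderson's inequality and
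isotropy, the probability that $|\Pi\sum_jG_j|\le\epsilon$, given $|G_1|$, is a
non-increasing function of $|G_1|$. Its mean is therefore a positive mixture of
the functions $\Prob(|G_1|\le r\,|\,\lambda)$. Schur-concavity is preserved by
mixtures, by limits and by multiplication by $\det W_1$. This proves the claim.

Put $\theta_j=\sum_ie_i$ for copy $j$, so that $\theta_j\ge0$ and
$\sum_j\theta_j=N$. Chebyshev's sum inequality and the inequality of arithmetic
and harmonic means give
\[
\partial_{w_j}\ln F=\sum_i\frac{e_i}{\lambda_i}
\ge\frac{\theta_j}{3}\sum_i\frac1{\lambda_i}\ge\frac{\theta_j}{w_j}.
\]
With $\Psi=s\psi$, Jensen's inequality gives $\Psi\ge N/\langle\max_jw_j\rangle$.
For $s=1$ the denominator is $\tau+\Psi$. For $s=2$, condition on $B_1,B_2$ and
apply FKG to the independent variables $w_1,w_2$. This gives
$\langle\min_jw_j\rangle\ge\E\min_jw_j=\tau-\pi^{-1/2}$, and so
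$\langle\max_jw_j\rangle\le\tau+\Psi+\pi^{-1/2}$. In both cases
\begin{equation}\label{low}
\Psi(\tau+\Psi+c)\ge N,\qquad c=(s-1)\,\pi^{-1/2}.
\end{equation}

Let $\sigma_0=\sigma_1+0.001$ and $\bar\Psi=(N-m+0.001)\sigma_0/3$. Suppose that
$s\zeta\ge-0.001$ at some $\sigma\le\sigma_0$. Then $\tau\Psi\le N-m+0.001$ and
$\Psi\le\bar\Psi$, so (\ref{low}) gives $\bar\Psi(\bar\Psi+c)\ge m-0.001$. Table
2 shows that this is false. Thus $s\zeta<-0.001$ on $(0,\sigma_0]$. It follows
that $\sigma_*\ge\sigma_0$, and that
$\ln[\nu(\sigma)/\nu(\sigma_0)]>2\times10^{-6}$ for $\sigma\le\sigma_1$. In this
range $s\eta<10^{-8}$ by (\ref{eta}). Therefore
\begin{equation}\label{goal}
\nu(\sigma)/(1+\eta(\sigma))^s>\nu(\sigma_*)
\end{equation}
for all $\sigma\le\sigma_1$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$(s,m)$ & $a$ & $\gamma$ & $\bar\Psi(\bar\Psi+c)$ & $R$ & $\eta(\sigma_2)$ &
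$\omega_2$ & $h(\omega_2)$\\\hline\hline
(1,2) & 11 & 5.5 & $<1.96$ & $>0.016$ & $<0.002$ & 0.40 & $>10.1$\\\hline
(1,3) & 15 & 6.5 & $<2.91$ & $>0.005$ & $<0.0001$ & 0.26 & $>10.01$\\\hline
(2,2) & 7 & 4.5 & $<1.91$ & $>0.076$ & $<0.053$ & 0.78 & $>10.4$\\\hline
(2,3) & 9 & 5 & $<2.91$ & $>0.037$ & $<0.011$ & 0.54 & $>10.3$\\\hline
\end{tabular}
\caption{\small Constants used in Steps 2--4. Each inequality is a direct
substitution into a formula in the text.}
\end{center}
\end{table}

\medskip\noindent{\it Step 3: the curve rises at later times.}
For one copy, put $X=\langle\chi^2\rangle$ and
$Y=\langle(w-\tau)^2\rangle\ge\psi^2$. Integration by parts gives
$\langle w\,\partial_w\ln F\rangle=\tau\psi+Y-1$ and
$\langle B\cdot\nabla_B\ln F\rangle=X-5$. Euler's identity for $F$ then reads
\begin{equation}\label{euler}
\tau\psi+Y+X=N/s+6 .
\end{equation}
Let $-y$ be the smallest eigenvalue of $B$. Then
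$y^2\le\frac23\tr B^2=\frac45\chi^2$. Since $B+yI\succeq0$, the derivative of $F$
in this direction is nonnegative. Integrating by parts again,
\[
0\le X-5+\langle y(w-\tau)\rangle
\le X-5+\big\langle\tfrac54y^2+\tfrac15(w-\tau)^2\big\rangle\le2X-5+Y/5 .
\]
Combining this with (\ref{euler}) gives $\tau\psi+0.9\,\psi^2\le N/s+3.5$. By
(\ref{slope}), this is the same as
\begin{equation}\label{up}
(a-\zeta)^2\sigma^2\le10(\gamma+\zeta),\qquad \gamma=m/s+3.5 .
\end{equation}
Using $(a-\zeta)^2\ge a^2-2a\zeta$, we obtain
\[
\zeta\ge\frac{a^2\sigma^2-10\gamma}{10+2a\sigma^2}.
\]
So $\nu$ increases beyond $\sigma_+=\sqrt{10\gamma}/a$, and
$\sigma_*\le\sigma_+<\sigma_2$. We integrate in the variable $\sigma^2$, bounding
the denominators by their values at $\sigma_2$. The result is
\[
\frac1s\ln\frac{\nu(\sigma_2)}{\nu(\sigma_+)}\ge
R\equiv\frac{(a^2\sigma_2^2-10\gamma)^2}{4a^2\sigma_2^2\,(10+2a\sigma_2^2)} .
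\]
Table 2 shows that $R>\eta(\sigma_2)$. Hence (\ref{goal}) holds at
$\sigma=\sigma_2$.

\medskip\noindent{\it Step 4: capture by shocks cannot undo the rise.}
We show that $\nu/(1+\eta)^s$ increases for $\sigma\ge\sigma_2$. Recall that
$1+\eta=\tau^{-3}\E[\det W\,\ind_{\{W\succ0\}}]$. With this weight in place of
$F$, the mean shift $\psi'$ equals the average of $\tr W^{-1}\ge3/w$. So
$\psi'(\tau+\psi')\ge3$, and $\psi'$ is at least the positive root $\psi_0$ of
the corresponding equation. Thus
\[
\frac{d\ln(1+\eta)}{d\ln\sigma}=3-\tau\psi'\le3-\tau\psi_0=\psi_0^2\equiv\omega .
\]
The number $\omega\in(0,3)$ satisfies $\sigma^2=9\omega/(3-\omega)^2$, and it
increases with $\sigma$. If $\zeta\le\omega$, then (\ref{up}) implies
$(a-\omega)^2\sigma^2\le10(\gamma+\omega)$, that is,
\[
h(\omega)\equiv\frac{9\,\omega}{\gamma+\omega}
\Big(\frac{a-\omega}{3-\omega}\Big)^2\le10 .
\]
The function $h$ is increasing on $(0,3)$. The values $\omega_2$ in Table 2
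satisfy $9\omega_2/(3-\omega_2)^2\le\sigma_2^2$ and $h(\omega_2)>10$. Therefore
$\zeta>\omega$ for all $\sigma\ge\sigma_2$. We have now proved (\ref{goal}) for
every $\sigma\notin(\sigma_1,\sigma_2)$.

\medskip\noindent{\it Step 5: finite tolerance.}
As $\sigma\to0$ we have $M\to I$, and $G$ is of order $\sigma$. As
$\sigma\to\infty$, the weighted law of $W$ converges, and by homogeneity $G$ is
of order $\sigma\tau^5\propto\sigma^{-4}$. In both limits $\hat p_s\to1$, and
$p_s\ge\hat p_s$ by Theorem 1. This proves the first assertion.

Choose $\epsilon'$ with $v_{\epsilon'}\nu(\sigma_*)<1/2$. Outside a compact
interval of $\sigma$ we have $\hat p_s(\sigma,\epsilon')>1/2$. Since
$\hat p_s/v_\epsilon$ increases as $\epsilon$ decreases, it exceeds
$\nu(\sigma_*)$ there for all $\epsilon\le\epsilon'$. Now remove
$(\sigma_1,\sigma_2)$ from that interval. What remains is compact, and by
(\ref{goal}) it is covered by the open sets
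$\{\sigma:\hat p_s(\sigma,\epsilon)/v_\epsilon>\nu(\sigma_*)\}$. These sets grow
as $\epsilon\downarrow0$, so one of them covers it. This defines
$\epsilon_0\le\epsilon'$ without reference to the spectrum. For
$\epsilon\le\epsilon_0$ and $\sigma\notin(\sigma_1,\sigma_2)$, Theorem 1 gives
\[
p_s(\sigma,\epsilon)\ge\hat p_s(\sigma,\epsilon)>v_\epsilon\,\nu(\sigma_*)
\ge(1+\eta(\sigma_*))^s\,\hat p_s(\sigma_*,\epsilon)\ge p_s(\sigma_*,\epsilon).
\qquad\Box
\]

\section{Discussion}

The turning point of ARR was an observation about one simulation at one
resolution. We have shown that in the adhesion model it occurs for every smooth
isotropic Gaussian initial condition, both on slices and in three dimensions. We
have also obtained the whole cumulative distribution of the norms. Throughout the
range in which the number of vectors peaks, it agrees with an explicit formula to
better than 0.2\%, whatever the spectrum.

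The calculation also identifies the cause. At first the gradients grow in
proportion to $\sigma$, and null vectors become rare. Later the underdense
regions take over the volume, and inside them the gradient falls as the fifth
power of the linear expansion factor. The two effects balance where $\zeta=0$. By
(\ref{slope}), the mean linear contrast of the null vectors of $G$ at that moment
is exactly
\[
\langle\delta\rangle=-3\psi/\tau=-a\sigma_*^2/3 ,
\]
which lies between $-1.7$ and $-0.5$ on a slice. The curve $\nu$ contains no
information about collapsed objects, and these change $p_s$ by at most a factor
$(1+\eta)^s$. Of the two explanations proposed by ARR, the growth of voids is
therefore sufficient, and cluster substructure is not needed.

It follows that $z\sim3$ is not a special epoch in this model. The turning
redshift obeys $D(z_*)/D(0)\simeq\sigma_*/\sigma(z=0)$, so it moves earlier when
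the smoothing scale is reduced. In a flat universe with $\Omega_m=0.3$ we have
$D(3)/D(0)\simeq0.32$. A peak of $V$ at $z=3$ on a slice then corresponds to a
present linear amplitude between about 1.2 and 2.3. This is a reasonable size for
megaparsec scales, although it is not a fit to the data of ARR. A direct test
would be to plot $p_1$ and $p_2$ against $\sigma$ for several smoothing scales,
with $\epsilon$ proportional to $k_0$, and see whether the curves coincide.

These results have limits. The adhesion model approximates gravitational
dynamics, and our theorems are not statements about the full N-body problem. We
treat point gradients with a fixed tolerance, whereas ARR used finite differences
of particle densities in thick slices. The statement about $L$ assumes
independent vectors and a small tolerance. We have not explained the peak that
ARR found in the kurtosis of the norms. Finally, the ranges in Table 1 are not
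sharp, and we have not proved that $\nu$ has only one minimum. A precise value of
$\sigma_*$ requires only a numerical evaluation of the finite-dimensional
integral (\ref{nu}), which is the same for all spectra.

\section*{References}
\begin{flushleft}\small
Anderson, T.W., 1955, Proc. Amer. Math. Soc. 6, 170.\\
Andrade, A.P.A., Ribeiro, A.L.B. \& Rosa, R.R., 2006, arXiv:nlin/0609006.\\
Bardeen, J.M., Bond, J.R., Kaiser, N. \& Szalay, A.S., 1986, ApJ 304, 15.\\
Bernardeau, F., Codis, S. \& Pichon, C., 2015, arXiv:1501.03670.\\
Doroshkevich, A.G., 1970, Astrofizika 6, 581.\\
Fortuin, C.M., Kasteleyn, P.W. \& Ginibre, J., 1971, Commun. Math. Phys. 22, 89.\\
Frisch, U., Bec, J. \& Villone, B., 2001, Physica D 152--153, 620
(arXiv:cond-mat/9912110).\\
Gay, C., Pichon, C. \& Pogosyan, D., 2012, Phys. Rev. D 85, 023011
(arXiv:1110.0261).\\
Gurbatov, S.N., Saichev, A.I. \& Shandarin, S.F., 1989, MNRAS 236, 385.\\
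Karlin, S. \& Rinott, Y., 1980, J. Multivariate Anal. 10, 467.\\
Kofman, L., Bertschinger, E., Gelb, J.M., Nusser, A. \& Dekel, A., 1994, ApJ 420,
44 (arXiv:astro-ph/9311028).\\
Marshall, A.W. \& Olkin, I., 1979, {\it Inequalities: Theory of Majorization and
Its Applications}, Academic Press.\\
Pr\'ekopa, A., 1973, Acta Sci. Math. (Szeged) 34, 335.\\
Rosa, R.R., Sharma, A.S. \& Valdivia, J.A., 1999, Int. J. Mod. Phys. C 10, 147.\\
Rosa, R.R., et al., 2018, MNRAS 477, L101 (arXiv:1803.10853).\\
Royen, T., 2014, Far East J. Theor. Stat. 48, 139.\\
Seto, N., Yokoyama, J., Matsubara, T. \& Siino, M., 1997, ApJS 110, 177
(arXiv:astro-ph/9610185).\\
Zel'dovich, Ya.B., 1970, A\&A 5, 84.
\end{flushleft}

\end{document}
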